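\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\Web}{\mathfrak{p}\text{-}\mathbf{Web}}
\newcommand{\nWeb}{\mathfrak{p}(n)\text{-}\mathbf{Web}}
\newcommand{\Ce}{\check{\mathsf{C}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
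\DeclareMathOperator{\gfd}{gfd}
\DeclareMathOperator{\im}{im}

\title{Webs of Type P in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the first fundamental theorem of invariant theory for the periplectic supergroup $P(n)$, in all degrees, over fields of characteristic $p>2n$. It follows that type P webs with labels less than $p$ describe all homomorphisms between tensor products of the corresponding symmetric powers, and that these morphism spaces have the same dimensions as in characteristic zero. We also prove the fullness conjecture of Davidson, Kujawa, and Muth. The bound $p>2n$ is optimal when $n\le 2$ and when $p=3$, and a bound linear in $n$ is always necessary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $V_n$ be the natural module for the Lie superalgebra $\fp(n)$. Davidson, Kujawa, and Muth \cite{DKM} defined a diagrammatic monoidal supercategory $\Web$ and a functor $G$ which sends a tuple $\ba=(a_1,\dots,a_r)$ to
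\[
S^{\ba}(V_n)=S^{a_1}(V_n)\otimes\dots\otimes S^{a_r}(V_n).
\]
There is also an oriented version $G_{\uparrow\downarrow}$, which includes the duals of symmetric powers. The objects with all labels equal to one form the marked Brauer category of \cite{KT}. The main theorem of \cite{DKM} says that, over an algebraically closed field of characteristic zero, these functors are full and their kernels are generated by one morphism $f_{n+1}$. It rests on the first fundamental theorem as proved by Deligne--Lehrer--Zhang \cite{DLZ} and on Coulembier's second fundamental theorem \cite{Co1}.

In characteristic $p$ the functor $G$ is not full, since $v^p\in S^p(V_n)$ is $\fp(n)$-invariant for even $v$. Conjecture~6.8.4 of \cite{DKM} predicts fullness on $\Hom(\ba,\bb)$ when $p>|\ba|+|\bb|$. The invariants $v^p$ disappear if $\fp(n)$ is replaced by the supergroup $P(n)$, so one can ask for more: a condition on $p$ which does not depend on the degree.

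For classical groups the first fundamental theorem is essentially characteristic free \cite{DP}. For supergroups it is not. Coulembier \cite{Co2} obtained some cases in positive characteristic, under hypotheses tied to the degree. Coulembier--Etingof--Kleshchev--Ostrik \cite{CEKO} showed that for $\GL(m|n)$ with $mn\neq0$ the theorem can hold in all degrees only if $p>m+n$, and left the converse open. We know of no earlier result for $P(n)$, $n\geq2$, which holds in all degrees for a fixed $p>0$.

\subsection{Main Results on Invariants}
The cup is an invariant element of $V_n\otimes V_n$. It gives quadratic invariants $\omega_{ij}$ in the symmetric superalgebra of $V_n^{\oplus m}$. In Theorem~\ref{T:FFT} we prove that if $p>2n$, then for every $m$,
\[
S\big(V_n^{\oplus m}\big)^{P(n)}\ \text{ is generated by the }\ \omega_{ij},\quad 1\le i<j\le m.
\]

The proof is cohomological. An invariant which vanishes on $V_{n-1}$ is shown to come from the top cohomology of a Chevalley--Eilenberg complex. This complex is supported on the self-commuting variety, an idea due to Gruson \cite{Gr} and Duflo--Serganova \cite{DS}. We estimate its local cohomology along each orbit by weights, in the manner of Teleman \cite{Te}. The classes peculiar to characteristic $p$ are products of Frobenius twists, and each factor changes the degree by at most $n-p/2$. When $p>2n$ they therefore cannot reach the top degree.

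\subsection{Main Results on Webs}
In Theorem~\ref{T:Full} we show that
\[
G:\Hom_{\Web}(\ba,\bb)\to\Hom_{P(n)}\big(S^{\ba}(V_n),S^{\bb}(V_n)\big)
\]
is surjective when $p>2n$ and all $a_i<p$. There is no condition on $\bb$ or on the length of $\ba$. In Theorem~\ref{T:Conj} we deduce the conjecture of \cite{DKM} for all $n$.

The morphism $f_{n+1}$ was not given by a diagram in \cite{DKM}. In Theorem~\ref{T:Kernel} we show that it can be replaced by a single web $\kappa_n$, the complete graph on $n+2$ vertices. In characteristic zero this is a reformulation of Coulembier's theorem. Imposing $\kappa_n=0$ over $\Z[\frac12]$ and removing torsion gives one category $\nWeb$. Theorem~\ref{T:Equiv} says that its base change is equivalent to the corresponding category of $P(n)$-modules, in characteristic zero and, on labels less than $p$, in every characteristic $p>2n$.

In Section~\ref{S:Fail} we show that some bound on the $a_i$ is needed, and that fullness fails already for the marked Brauer category when $n\geq 2p-3$ and when $(n,p)=(2,3)$. In particular, in characteristic three it holds exactly when $n=1$.

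\subsection{Future Work}
Two questions remain open. For $p\geq5$ we do not decide fullness in the range $(p+1)/2\le n\le 2p-4$, although we expect it to fail there. We also do not prove that the removal of torsion is unnecessary, that is, that $\kappa_n$ generates the kernel in all degrees when $p>2n$. It would be interesting to apply our method to the question of \cite{CEKO}.

\subsection{Conventions}
The field $\kk$ has characteristic $p\neq2$, possibly $p=0$. Our statements are insensitive to field extension, so in proofs we take $\kk$ algebraically closed. Homomorphisms of both parities are allowed. We write $D^jM=(S^jM^*)^*$ for divided powers and $M^{(e)}$ for the $e$th Frobenius twist. Frobenius twists are to be omitted when $p=0$.

\section{The Supergroup of Type P}

\subsection{Definition of $P(n)$}
Write $V=V_n=U\oplus U^*$, where $U$ is even with basis $v_1,\dots,v_n$ and $U^*$ is odd with dual basis $v_{-1},\dots,v_{-n}$. The Lie superalgebra $\fg=\fp(n)$ has
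\[
\fg_{\bar0}=\mathfrak{gl}(U),\qquad X:=\fg_{\bar1}=S^2U\oplus\Lambda^2U^*.
\]
We write a point of $X$ as $u=x+y$, with $x:U^*\to U$ symmetric and $y:U\to U^*$ skew. Then $z:=u^2=xy+yx$ lies in $\fg_{\bar0}$. Put $P_0=\GL(U)$. A \emph{$P(n)$-module} is a rational $P_0$-module with a compatible action of $\fg$. Invariants and homomorphisms are taken with respect to both actions.

\subsection{From Webs to Invariants}\label{SS:Dict}
Let $E=\kk^m$ with basis $e_1,\dots,e_m$, and let
\[
\cF=\cF_n=S(V\otimes E)=S(U\otimes E)\otimes\Lambda(U^*\otimes E).
\]
This has even generators $t_{ai}=v_a\otimes e_i$ and odd generators $\xi_{ai}=v_{-a}\otimes e_i$. Its $\GL(E)$-weight space of weight $\bb$ is $S^{\bb}(V)$. Set
\[
\theta_{ij}=\sum_a t_{ai}\xi_{aj},\qquad \omega_{ij}=\theta_{ij}-\theta_{ji}.
\]
The $\omega_{ij}$ are odd $P(n)$-invariants. Let $A=\Lambda(\Lambda^2E)$, with generators $\gamma_{ij}=e_i\wedge e_j$, and define
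\[
\phi_n:A\to\cF_n^{P(n)},\qquad \gamma_{ij}\mapsto\omega_{ij}.
\]

By \cite[Corollary 6.3.2]{DKM}, $\Hom_{\Web}(\emptyset,\bb)$ has a basis indexed by the simple graphs on $\{1,\dots,m\}$ with degree sequence $\bb$, each edge being drawn as a cup. The functor $G$ sends such a web to the product of the corresponding $\omega_{ij}$, up to a sign independent of $n$. We may thus identify $\Hom_{\Web}(\emptyset,\bb)$ with the weight space $A_{\bb}$ so that $G=\phi_n$. Up to sign, multiplication by $\gamma_{ij}$ is given by attaching a cup, and the matrix units of $\mathfrak{gl}(E)$ act by attaching rungs. We let
\[
\kappa_n=\prod_{1\le i<j\le n+2}\gamma_{ij}\ \in\ \Hom_{\Web}\big(\emptyset,(n+1,\dots,n+1)\big).
\]

\begin{lemma}\label{L:Retract}
If $p=0$ or all $a_i<p$, then the map $G$ on $\Hom(\ba,\bb)$ is a retract of $\phi_n$ on the weight $(\bb,1^{|\ba|})$. The retraction and its section are given by composing and tensoring with webs.
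\end{lemma}
\begin{proof}
Splitting each $a_i$ into thin strands and merging them again is multiplication by $\prod a_i!$ \cite[Lemma 6.6.1]{DKM}. So $\ba$ is a retract of $1^{|\ba|}$. By the straightening relation, thin strands can be bent from the source to the target.
\end{proof}

\subsection{Good Filtrations}
Let $\hat L$ be a product of general linear groups of ranks at most $n$. A \emph{basic} module is the natural module of a factor, or its dual. We call a module \emph{good} if it has a good filtration or is a direct limit of such modules, and we write $\gfd$ for good filtration dimension.

We use the following facts from \cite[II.4]{Ja} and \cite[\S3]{FP}. We have $H^q(\hat L,M)=0$ for $q>\gfd M$. Good modules are closed under tensor products, summands, extensions, quotients by good submodules, and restriction to Levi subgroups. The function $\gfd$ is subadditive on tensor products. For basic $Y$ and $Y'$, the modules $S(Y)$, $\Lambda(Y)$, and $\Lambda(Y\otimes Y')$ are good \cite{ABW}.

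\begin{lemma}\label{L:Good}
Suppose $p=0$ or $p\geq2n-1$. Let $M$ be a direct sum of modules $S^2Y$, $\Lambda^2Y$, and $Y\otimes Y'$, with $Y,Y'$ basic. Then $\Lambda(M)$ and $S(M)$ are good, and $\gfd D^jM\le j-1$ for $j\geq1$.
\end{lemma}
\begin{proof}
Two coordinates of a weight $\mu$ of $\Lambda(S^2Y)$ or $\Lambda(\Lambda^2Y)$ differ by at most $n$. Hence $\langle\mu+\rho,\alpha^\vee\rangle\le 2n-1$ for all roots $\alpha$. The composition factors therefore lie in the closure of the fundamental alcove and are good \cite[II.5.6]{Ja}. So $\Lambda(M)$ is good. The other claims follow by induction on $j$ from the exact sequences
\begin{gather*}
0\to\Lambda^jM\to\dots\to M\otimes S^{j-1}M\to S^jM\to0,\\
0\to D^jM\to D^{j-1}M\otimes M\to\dots\to\Lambda^jM\to0.\qedhere
\end{gather*}
\end{proof}

The next bound is due to Friedlander--Parshall \cite{FP}; see also \cite{Pa}.

\begin{lemma}\label{L:Twist}
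Suppose $p>n$. If $\langle\nu,2\rho^\vee\rangle\le c$ for all weights $\nu$ of a finite-dimensional module $M$, then $\gfd M^{(e)}\le p^{e-1}c$ for $e\geq1$.
\end{lemma}
\begin{proof}
For a dominant $p$-regular weight $\mu$ put $d(\mu)=\sum_{\alpha>0}\lfloor\langle\mu+\rho,\alpha^\vee\rangle/p\rfloor$. By strong linkage \cite[II.6.6, II.6.13]{Ja}, the composition factors of $\nabla(\mu)/L(\mu)$ have smaller $d$. By induction $\gfd L(\mu)\le d(\mu)$. The composition factors of $M^{(e)}$ are of the form $L(p^e\nu)$, and $d(p^e\nu)=p^{e-1}\langle\nu,2\rho^\vee\rangle$.
\end{proof}

\section{Invariants of Few Vectors}

\subsection{The Case of $n+1$ Vectors}

\begin{lemma}\label{L:Few}
The following hold for every $p\neq2$.
\begin{enumerate}
\item If $m\le n+1$, then $\phi_n$ is an isomorphism.
\item The product of all $\omega_{ij}$ with $i\le n$ and $i<j\le m$ is nonzero.
\item $\phi_n(\kappa_n)=0$.
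\end{enumerate}
\end{lemma}
\begin{proof}
By passing to weight spaces we may assume $m\geq n+1$. Specialize $t=(t_{ai})$ to a matrix of rank $n$. An element $x\in S^2U$ acts on the exterior algebra in the $\xi_{ai}$ by the contraction $\xi\mapsto xt$, and $x\mapsto xt$ is injective. So the common kernel of these contractions is the exterior algebra on a space $N_t$ of linear forms, of dimension $nm-\binom{n+1}2$. This space contains the $\omega_{ij}$.

For $t=(1\,|\,0)$ the $\omega_{ij}$ with $i\le n$ and $i<j$ are $\xi_{ij}-\xi_{ji}$ if $j\le n$ and $\xi_{ij}$ if $j>n$. They form a basis of $N_t$, which proves (2). Since $\GL(E)$ is transitive on matrices of rank $n$, the $\omega_{ij}$ span every $N_t$. For $m=n+2$ we have $\dim N_t=\binom m2-1$, which proves (3).

For $m=n+1$ the $\omega_{ij}$ with $i<j$ form a basis of every $N_t$. An invariant is therefore a unique combination of monomials in them, with coefficients which are regular functions on the rank $n$ locus. The complement of this locus has codimension two, so the coefficients are polynomials. They are invariant under the scalars in $P_0$, hence constant.
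\end{proof}

From now on assume $m\geq n+1$. Consider $A$-modules with a compatible action of $\GL(E)$ which are sums of weight spaces. Call such a module \emph{narrow} if it is generated under $A$ and $\GL(E)$ by vectors whose weights are supported on $\{1,\dots,n+1\}$. Quotients and extensions of narrow modules are narrow. By Lemma~\ref{L:Few}(1), a narrow submodule of $\cF_n^{P(n)}$ lies in the image of $\phi_n$.

\subsection{A Module of Semi-Invariants}

\begin{proposition}\label{P:Narrow}
Suppose $p=0$ or $p>2n$. For $0\le s\le n$, the $A$-module $M_s=(\cF_s\otimes\det^2)^{\GL_s}$ is narrow.
\end{proposition}
\begin{proof}
As $M_0=\kk$, it suffices to treat $M=M_n$ for $n\geq1$. We regard $M$ as the space of semi-invariants of weight $\det^{-2}$ in $\cF$. Put $\delta_i=\xi_{1i}\cdots\xi_{ni}$.

The multiplication maps $U^{\otimes a}\to S^aU$ have good kernels, and the maps $(U^*)^{\otimes b}\to\Lambda^bU^*$ split for $b\le n$. So semi-invariants in $\cF$ lift to mixed tensor space. By the first fundamental theorem for $\mathrm{SL}_n$ \cite{DP}, $M$ is generated over the $\theta_{ij}$ by $M\cap\Lambda^{2n}(U^*\otimes E)$. By the Cauchy formula this $\GL(E)$-module has as character the Schur function $s_{(n,n)}$. It has degree $2n$, so by our hypothesis on $p$ it is simple, and $\delta_1\delta_2$ generates it.

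Let $\bar M=M/\sum\omega_{ij}M$. Here $\theta_{ij}$ and $\theta_{ji}$ act in the same way, so $\bar M$ is a module over $\Lambda(S^2E)$. It is generated under $\GL(E)$ by $B=\Lambda(S^2E)\delta_1\delta_2$. Since $\theta_{ji}\delta_i=0$, the space $B$ is a quotient of $\Lambda(S^2E')$, where $E'=\langle e_3,\dots,e_m\rangle$.

We claim that every coordinate of every weight of $B$ is at most $n$. Take a monomial of weight at least $n+1$ at an index $i\geq3$, and write all its factors involving $i$ as $\theta_{ji}$. If $\theta_{ii}$ does not occur, then there are at least $n+1$ such factors, and their product is zero. Otherwise the monomial is divisible by some $\theta_{ii}\theta_{j_2i}\cdots\theta_{j_ni}$. With $t_j$ denoting the $j$th column of $t$, we have
\[
\theta_{ii}\theta_{j_2i}\cdots\theta_{j_ni}\,\delta_1\delta_2
=\pm\det(t_i,t_{j_2},\dots,t_{j_n})\,\delta_i\delta_1\delta_2
=\pm\theta_{i1}\theta_{j_21}\cdots\theta_{j_n1}\,\delta_i\delta_2 .
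\]
In $\bar M$ we may replace $\theta_{i1}$ by $\theta_{1i}$, which kills $\delta_i$. This proves the claim.

Let $B^r$ be the image of $\Lambda^r(S^2E')$. We show by induction on $r$ that each composition factor $L(\nu)$ of the $\GL(E')$-module $B^r$ has $\nu_1\le n$ and at most $n-1$ rows. The case $r=0$ is clear. Recall that a partition whose hook lengths are less than $p$ is a $p$-core. Its Weyl module is simple and is not a composition factor of any other polynomial Weyl module. If $\nu$ is as stated and $\nu^+$ is obtained by adding two boxes, then all hook lengths of $\nu$ and $\nu^+$ are at most $2n$. Since $B^{r+1}$ is a quotient of $B^r\otimes S^2E'$, Pieri's rule shows that each of its composition factors is such an $L(\nu^+)$. It also occurs in $\Lambda(S^2E')$, so $s_{\nu^+}$ occurs in the character of $\Lambda(S^2E')$. By \cite[I.5, Example 9]{Ma}, $\nu^+$ has exactly $\nu_1^+-1$ rows. The claim gives $\nu^+_1\le n$, which completes the induction.

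Thus $B$ is generated under $\GL(E')$ by vectors whose $\GL(E)$-weights are supported on $\{1,\dots,n+1\}$. Lifts of these vectors generate $M$.
\end{proof}

\section{Cohomology of $P(n)$}

In this section $n\geq1$ and, except in the last assertion of Theorem~\ref{T:FFT}, either $p=0$ or $p>2n$. All complexes split as direct sums over the degree $d$ in $\cF$. Finiteness statements refer to one $d$ at a time.

\subsection{Two Complexes}
Put $\Lambda=\Lambda(\fg_{\bar0}^*)$. The Chevalley--Eilenberg complex of $\fg$ with coefficients in $\cF$ is
\[
\mathcal C=\cF\otimes\Lambda\otimes\kk[X],
\]
graded by the sum of the degrees in $\Lambda$ and $\kk[X]$. Its differential is $\partial+u+\iota$. Here $\partial$ is the differential for the $\fg_{\bar0}$-module $\cF\otimes\kk[X]$, the operator $u$ is the action on $\cF$ of the generic point of $X$, and $\iota$ is contraction with $z$, up to sign. These change the exterior degree by $1$, $0$, and $-1$. Set
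\[
W=\mathcal C^{P_0},\qquad C=(\cF\otimes\kk[X])^{P_0}.
\]
Then $C$ is a complex with differential $u$, and $H^0(C)=\cF^{P(n)}$.

Let $\partial_0$ be the differential of $\Lambda$ with trivial coefficients. In dual bases $\eta_a,\eta^a$ of $\fg_{\bar0}$ and its dual, we have $\partial_0=\frac12\sum\eta^a\operatorname{ad}^*\eta_a$ and $\partial=\partial_0+\sum\eta^a\eta_a$, where the last $\eta_a$ acts on the coefficients. On invariants $\eta_a=-\operatorname{ad}^*\eta_a$, so
\begin{equation}\label{E:partial}
\partial=-\partial_0\quad\text{on }W.
\end{equation}
As $\partial_0\Lambda^{n^2-1}=0$, taking the coefficient of the top exterior power gives a chain map $\int:W\to C[-n^2]$. All of this is compatible with the actions of $A$ and $\GL(E)$.

\subsection{A Vanishing Theorem}

\begin{theorem}\label{T:Vanish}
We have $H^i(W)=0$ for $i>n^2$, and $H^{n^2}(W)$ is narrow.
\end{theorem}
\begin{proof}
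\emph{Step 1: Reduction to orbits.}
Let $\tilde P_0=P_0\times\Gm$, where $\Gm$ scales $X$. We view $\mathcal C$ as a complex of $\tilde P_0$-equivariant vector bundles on $X$, whose $i$th term is twisted so that its $\Gm$-invariant sections are the cochains of degree $i$. The differentials are differential operators.

For a stable locally closed subset $Z\subseteq X$, compute the equivariant cohomology of each term with supports in $Z$, using Godement resolutions on the simplicial scheme $\tilde P_0^{\,\bullet}\times X$. This is functorial for equivariant differential operators. Let $\HH_Z$ be the cohomology of the direct sum total complex. With this convention, a map which is an isomorphism on the cohomology of each term is an isomorphism on $\HH_Z$, and direct limits are respected. There are the usual long exact sequences for a closed subset and its complement.

By Lemma~\ref{L:Good} the $P_0$-module $\mathcal C$ is good, so $\HH_X=H^*(W)$. On the open set $z\neq0$ the operator $\iota$ is exact. It is the leading term for the filtration by total degree plus exterior degree, which is finite in each total degree. So this open set contributes nothing.

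The locus $z=0$ is defined by $\im x\subseteq\ker y$. It is a finite union of orbits, indexed by the ranks $k$ of $x$ and $2l$ of $y$. It suffices to prove, for each orbit $Z$, that $\HH_Z^i=0$ for $i>n^2$ and that $\HH_Z^{n^2}$ is narrow.

\smallskip
\emph{Step 2: The contribution of an orbit.}
Fix $u\in Z$ and write $U=I\oplus K\oplus J$ with $I=\im x$ and $I\oplus K=\ker y$. These summands have dimensions $k$, $s$, and $2l$. The stabilizer of $u$ in $P_0$ is the smooth group $H=L\ltimes Q$, where
\[
L=\mathrm O(I)\times\GL(K)\times\mathrm{Sp}(J),\qquad
\fq=\operatorname{Lie}Q=\Hom(K,I)\oplus\Hom(J,K)\oplus\Hom(J,I).
\]
Let $\lambda$ be the cocharacter with weights $1,0,-1$ on $I,K,J$. Then $\lambda(c)u=c^2u$. The three summands of $\fq$ have $\lambda$-weights $1,1,2$.

The tangent space $[\fg_{\bar0},u]$ is the sum of $S^2I$, $I\otimes K$, $\Lambda^2J^*$, $J^*\otimes K^*$, and a diagonal copy of $I\otimes J$ in $(I\otimes J)\oplus(I^*\otimes J^*)$. As an $L$-module the normal space is therefore
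\[
N=\underbrace{S^2K\oplus\Lambda^2K^*\oplus(I\otimes J)}_{\text{weight }0}\ \oplus\
\underbrace{(K\otimes J)\oplus(K^*\otimes I^*)}_{\text{weight }-1}\ \oplus\
\underbrace{S^2J\oplus\Lambda^2I^*}_{\text{weight }-2}.
\]

The local cohomology of a vector bundle along $Z$ is concentrated in degree $\dim N$. It is filtered by pole order, and the $j$th quotient is the restriction of the bundle to $Z$ twisted by $\det N\otimes D^jN$. The operator $\partial$ is built from vector fields tangent to $Z$, so it preserves this filtration, while $\iota$ is zero on the quotients. Filtering further by exterior degree removes $\partial$.

What remains is a complex of homogeneous vector bundles on $Z$ with differential $u$. Its cohomology is that of the stabilizer $H\rtimes\Gm\subset\tilde P_0$ with coefficients in the fibers, where $\Gm$ is embedded using $\lambda$. Filter the complex of fibers by the weights of this $\Gm$. On the quotients $Q$ acts trivially. Each quotient is a bounded complex, so in it we may replace $\cF$ by its homology $\cF_u=\ker u/\im u$. Finally, $Q$ is a central extension of vector groups, and we apply the Hochschild--Serre spectral sequence twice.

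In this way $\HH_Z$ is built from the $\lambda$-weight spaces of
\begin{equation}\label{E:terms}
H^{q_0}\big(L,\ \cF_u\otimes\Lambda^a\otimes\det N\otimes D^jN\otimes H^q(\fq)\big),
\end{equation}
where $H^q(\fq)$ is the cohomology of $\fq$ as a vector group. The weight $w$ part contributes in degree
\begin{equation}\label{E:degree}
q_0+q+a-j+w/2 .
\end{equation}
Indeed, weight $w$ in the fiber corresponds to polynomial degree $w/2$. The $j$th quotient of local cohomology lowers the polynomial degree by $\dim N+j$ and raises the cohomological degree by $\dim N$. The filtration by $\Gm$-weights is infinite, and we check its convergence in Step~3.

\smallskip
\emph{Step 3: The estimate.}
All factors in \eqref{E:terms} are restrictions of modules for $\hat L=\GL(I)\times\GL(K)\times\GL(J)$; for $\cF_u$ see (v) below. The variety $\hat L/L$ is the affine variety of nondegenerate forms in $S^2I\oplus\Lambda^2J^*$, so its coordinate ring is good by Lemma~\ref{L:Good}. By Shapiro's lemma, $H^{q_0}(L,M)=0$ when $q_0$ exceeds the $\gfd$ of $M$ over $\hat L$.

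Define the \emph{excess} of a homogeneous factor to be its contribution to $q+a-j+w/2$, plus its $\gfd$. Then \eqref{E:degree} is at most the sum of the excesses. These are as follows.
\begin{enumerate}
\item[(i)] The module $\Lambda$ is good and its generators have weights at least $-2$. So the excess of $\Lambda^a$ is at most $n^2$. If $l=0$, the weights are at least $-1$, and equality requires $a=n^2$.
\item[(ii)] The excess of $\det N$ is $-\frac12s(k+2l)-\binom{2l+1}2-\binom k2$.
\item[(iii)] For $j\geq1$ the excess of $D^jN$ is at most $-1$, by Lemma~\ref{L:Good}.
\item[(iv)] By \cite[I.4.27]{Ja},
\[
H^*(\fq)=\Lambda(\fq^*)\otimes\bigotimes_{e\geq1}\big(\Lambda(\fq^*)\otimes S(\fq^*)\big)^{(e)},
\]
with exterior generators in degree one and symmetric generators in degree two. The factor $\Lambda(\fq^*)$ is good and has excess at most $\frac12s(k+2l)$. If $l=0$, equality requires the top exterior power. The weights $\nu$ of $\fq^*$ satisfy $\langle\nu,2\rho^\vee\rangle\le n-2$. By Lemma~\ref{L:Twist}, each generator twisted $e$ times adds at most
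\[
2-\tfrac12p^e+p^{e-1}(n-2)\ \le\ p^{e-1}\big(n-\tfrac p2\big)\ <\ 0 .
\]
\item[(v)] The complex $(\cF,u)$ is the tensor product of $\cF_s$ with zero differential, the Koszul complex of $I\otimes E$, and the de Rham complex of $J\otimes E$. By the Cartier isomorphism,
\[
\cF_u=\cF_s\otimes\big(S(J\otimes E)\otimes\Lambda(J\otimes E)\big)^{(1)} .
\]
The factor $\cF_s$ is good and has weight zero. The twisted generators $t^p$ and $t^{p-1}dt$ have weights $-p$ and $2-p$. So each adds at most $1-\frac p2+(2l-1)\le n-\frac p2<0$.
\end{enumerate}

By (iv), the excess of the weight $-h$ part of $H^*(\fq)$ tends to $-\infty$ with $h$. This part is the one which meets the step of weight $h$ in the $\Gm$-filtration. For fixed $d$ and $j$ the other factors have bounded excess, even before $\cF$ is replaced by $\cF_u$. So only finitely many steps affect a given degree, and the filtration converges.

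Adding (i)--(v), we see that \eqref{E:degree} is at most $n^2-\binom{2l+1}2-\binom k2\le n^2$. Equality with $n^2$ requires $l=0$, $k\le1$, $j=q_0=0$, no twisted generators, and the top exterior powers in (i) and (iv). The only surviving term is then
\[
(\cF_s\otimes\det N\otimes\det\fq^*)^L=M_s,\qquad s=n-k,
\]
because $\det N\otimes\det\fq^*$ is $\det_K^2$, with trivial action of $\mathrm O(I)$. Since all terms of higher degree vanish, $\HH_Z^{n^2}$ is a quotient of $M_s$. It is narrow by Proposition~\ref{P:Narrow}.
\end{proof}

\subsection{Lifting Invariants}
Let $\cR=\kk[X]^{P_0}$ and let $\fm$ be its ideal of positive degree elements. The complexes $C$ and $W$ are $\cR$-linear and finitely generated over $\cR$. For a homogeneous ideal $\fa$, let $\Ce_\fa$ be the extended \v Cech complex on a finite set of homogeneous generators. Put $C'=C\otimes_\cR\Ce_\fm$.

\begin{lemma}\label{L:Corner}
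The image of $H^0(C')\to H^0(C)$ is contained in that of $\int:H^{n^2}(W)\to H^0(C)$.
\end{lemma}
\begin{proof}
Let $H^j$ be the cohomology of $(\Lambda,\partial_0)$. Since $\fg_{\bar0}$ acts trivially on $H^j$, the coordinates of its weights vanish in $\kk$. They have absolute value less than $n$, so they are zero and $P_0$ acts trivially. By induction on $j$, the cocycles and coboundaries in $\Lambda^j$ are good.

By \eqref{E:partial}, the canonical truncations of $(\Lambda,\partial_0)$ define a finite filtration of $W$ by subcomplexes. By the previous paragraph its quotients are quasi-isomorphic to $C\otimes H^j[-j]$ for $0\le j\le n^2$. The last quotient map is $\int$.

The local cohomology modules $H^i_\fm(C)$ vanish in large degrees, so $H^*(C')$ is bounded above. We may assume it is nonzero, with top degree $r$. Tensoring our filtration with $\Ce_\fm$ shows that
\[
H^{r+n^2}(W\otimes\Ce_\fm)\to H^r(C')
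\]
is surjective. By Theorem~\ref{T:Vanish}, $W$ becomes acyclic when an element of positive degree is inverted. So $W\otimes\Ce_\fm\to W$ is a quasi-isomorphism, and $r\le0$. If $r<0$ there is nothing to prove, and if $r=0$ the surjection gives the result.
\end{proof}

\begin{lemma}\label{L:Null}
If $xy$ is nilpotent, then $0$ lies in the closure of the $P_0$-orbit of $x+y$.
\end{lemma}
\begin{proof}
One of $x,y$ has a nonzero vector in its kernel. Scaling that vector and fixing a complement contracts $x+y$ to an element of $\fp(n-1)_{\bar1}$ for which $xy$ is again nilpotent. Now use induction on $n$.
\end{proof}

\begin{proposition}\label{P:Lift}
Let $f\in\cF_n^{P(n)}$ be killed by the projection $\cF_n\to\cF_{n-1}$. Then $f$ lies in the image of $H^0(C')$.
\end{proposition}
\begin{proof}
We may assume $f$ has degree $d$, and we work in this degree. Let $\cS$ be the $\cR$-algebra of endomorphisms of $C$ generated by the coefficients of
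\[
S^d\big((c_0+c_1z^2+\dots+c_{n-1}z^{2n-2})\otimes1_E\big),
\]
viewed as a polynomial in the $c_i$. It is graded, commutative, and finite over $\cR$. It commutes with the differential, as $z$ commutes with $x$ and $y$. Let $\fa\subseteq\cS$ be the annihilator of $f$. Then $f$ is a cocycle in $\mathcal K=C\otimes_\cS\Ce_\fa$. It suffices to show that $H^*(\mathcal K)$ is supported at $\fm$, for then $\mathcal K\otimes_\cR\Ce_\fm\to\mathcal K$ is a quasi-isomorphism and $f$ lifts to $C'$.

Let $\hat\cR$ be the completion of $\cR$ at a maximal ideal other than $\fm$, and use hats for base change to $\hat\cR$. Let $\chi\in\cR[T]$ be the characteristic polynomial of $z^2$ on $U$. By Lemma~\ref{L:Null} and Hensel's lemma, $\chi=\chi_1\chi_2$ over $\hat\cR$, with monic comaximal factors such that $\chi_1(0)$ is a unit and $\deg\chi_2<n$. This gives a polynomial $\pi$ in $z^2$ which is an idempotent on $V\otimes\widehat{\kk[X]}$. Write $V_1=\ker\pi$ and $V_2=\im\pi$. Then $z$ is invertible on $V_1$, and $\pi$ has rank $\deg\chi_2$ on $U$. The operator $\Pi=S^d(\pi\otimes1_E)$ is an idempotent in $\hat\cS$.

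The restriction of $\pi$ to $U^*$ is the transpose of its restriction to $U$. So $\pi$ is Zariski locally conjugate under $P_0$ to the standard projection onto some $V_{n'}$ with $n'<n$. As $f$ is $P_0$-invariant, $\Pi f=0$. By flatness $\Pi\in\hat\fa$, and therefore $\Pi\hat{\mathcal K}$ is acyclic.

On the other hand, $(1-\Pi)\hat C$ consists of the $P_0$-invariants in
\[
\bigoplus_{a>0}S^a(V_1\otimes E)\otimes S^{d-a}(V_2\otimes E).
\]
Grade this by the number of even variables. Since $x$ maps the odd part of $V_1$ isomorphically onto the even part, it makes the first tensor factor an exact Koszul complex. So the whole is a bounded exact complex under $x$. Its terms are summands of flat base changes of good modules, so they have no higher $P_0$-cohomology. Hence $(1-\Pi)\hat C$ is exact under $x$. As $x$ raises the bounded grading and $y$ lowers it, $(1-\Pi)\hat C$ is also exact under $x+y$. Thus $(1-\Pi)\hat{\mathcal K}$ is acyclic, and so is $\hat{\mathcal K}$.
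\end{proof}

\subsection{Putting Things Together}

\begin{theorem}\label{T:FFT}
If $p=0$ or $p>2n$, then for every $m$ the algebra $S(V_n\otimes\kk^m)^{P(n)}$ is generated by the $\omega_{ij}$. For arbitrary $n$, the invariants of degree $d<p$ are polynomials in the $\omega_{ij}$.
\end{theorem}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $f$ be an invariant. Its projection to $\cF_{n-1}$ is $P(n-1)$-invariant, so it equals $\phi_{n-1}(F)$ for some $F\in A$. Then $f-\phi_n(F)$ projects to zero. By Proposition~\ref{P:Lift} and Lemma~\ref{L:Corner} it lies in the image of $H^{n^2}(W)$. This image is narrow by Theorem~\ref{T:Vanish}, so it lies in the image of $\phi_n$.

For the last assertion we may assume $d=2r<p\le2n$, since $-1\in P_0$ acts by $(-1)^d$. A monomial of degree $2r$ and $P_0$-weight zero involves at most $r$ of the indices $1,\dots,n$. Permuting these indices shows that $\cF_n\to\cF_r$ is injective on $P_0$-invariants of degree $2r$. Now apply the first assertion to $P(r)$.
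\end{proof}

\section{Category Equivalences}

\subsection{Fullness}
Bending strands identifies each morphism space of $\Web_{\uparrow\downarrow}$ with one of $\Web$, compatibly with the functors \cite[Section 4.4 and Theorem 6.8.3]{DKM}. The new source consists of the upward strands of the old source and the downward strands of the old target. In this way each result of this section has an oriented version, with the same proof.

\begin{theorem}\label{T:Full}
Suppose $p=0$, or $p>2n$ and all $a_i<p$. Then for every $\bb$ the map
\[
G:\Hom_{\Web}(\ba,\bb)\to\Hom_{P(n)}\big(S^{\ba}(V_n),S^{\bb}(V_n)\big)
\]
is surjective.
\end{theorem}
\begin{proof}
Combine Lemma~\ref{L:Retract} and Theorem~\ref{T:FFT}.
\end{proof}

The next result is \cite[Conjecture 6.8.4]{DKM}. The example $\ba=\emptyset$, $\bb=(p)$ shows that its bound is sharp.

\begin{theorem}\label{T:Conj}
Let $n\geq1$ and $p>|\ba|+|\bb|$. Then $G$ and $G_{\uparrow\downarrow}$ map the morphisms from $\ba$ to $\bb$ onto $\Hom_{\fp(n)}(S^{\ba}(V_n),S^{\bb}(V_n))$.
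\end{theorem}
\begin{proof}
Put $d=|\ba|+|\bb|$. The weights of $S^{\ba}(V_n)^*\otimes S^{\bb}(V_n)$ have coordinates of absolute value at most $d<p$. So a $\fg_{\bar0}$-invariant vector has weight zero. For a root vector $e$, the divided power $e^{(j)}$ acts as $e^j/j!$ if $j\le d$ and as zero if $j>d$. Hence every $\fp(n)$-homomorphism is a $P(n)$-homomorphism. Now use Lemma~\ref{L:Retract} and the last assertion of Theorem~\ref{T:FFT}.
\end{proof}

\subsection{Faithfulness}

\begin{theorem}\label{T:Kernel}
If $p=0$ or $p>|\ba|+|\bb|$, then the kernel of $G$ on $\Hom_{\Web}(\ba,\bb)$ consists of the morphisms in the tensor ideal generated by $\kappa_n$.
\end{theorem}
\begin{proof}
The ideal lies in the kernel by Lemma~\ref{L:Few}(3). For the converse, Lemma~\ref{L:Retract} reduces us to $\phi_n$ in degree $d=|\ba|+|\bb|$, and we may take $m\geq n+2$. Polynomial $\GL(E)$-modules of degree $d$ are semisimple, and the simple ones are generated under $\mathfrak{gl}(E)$ by their highest weight vectors. By \cite[I.5, Example 9]{Ma}, the relevant component of $A$ is multiplicity free. Its summands are indexed by the strict partitions $\mu$ of $d/2$ with $\mu_1<m$, and their highest weight vectors are
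\[
\gamma_\mu=\prod_i\prod_{j=1}^{\mu_i}\gamma_{i,i+j}.
\]
If $\mu$ has at most $n$ parts, then $\phi_n(\gamma_\mu)\neq0$ by Lemma~\ref{L:Few}(2). Otherwise $\kappa_n$ divides $\gamma_\mu$. So the kernel is obtained from $\kappa_n$ by multiplying by the $\gamma_{ij}$ and applying $\mathfrak{gl}(E)$. By Section~\ref{SS:Dict} both operations preserve tensor ideals.
\end{proof}

\subsection{Category Equivalences}
The category $\Web$ and the functor $G$ are defined over $\Z[\frac12]$ \cite[Remark 6.3.4]{DKM}. Let $\nWeb$ be obtained over this ring by imposing $\kappa_n=0$ and then dividing each morphism space by its torsion. Then $G$ factors through $\nWeb$.

We also note that
\begin{equation}\label{E:semicont}
\dim_\kk\Hom_{P(n)}\big(S^{\ba}(V_n),S^{\bb}(V_n)\big)\ \geq\ \text{the same dimension over }\Q .
\end{equation}
Indeed, the homomorphisms defined over $\Z[\frac12]$ form a saturated sublattice of all linear maps, so they remain independent modulo $p$.

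\begin{theorem}\label{T:Equiv}
Suppose $p=0$, or $p>2n$ and all $a_i<p$. Then $G$ induces an isomorphism
\[
\kk\otimes\Hom_{\nWeb}(\ba,\bb)\ \xrightarrow{\ \cong\ }\ \Hom_{P(n)}\big(S^{\ba}(V_n),S^{\bb}(V_n)\big).
\]
In particular, for $p>2n$ the full subcategory of $\kk\otimes\nWeb$ on objects with labels less than $p$ is equivalent, as a monoidal supercategory, to the full subcategory of $P(n)$-modules generated by the $S^a(V_n)$ with $a<p$.
\end{theorem}
\begin{proof}
The map is surjective by Theorem~\ref{T:Full}, and it is bijective over $\Q$ by Theorem~\ref{T:Kernel}. The morphism spaces of $\nWeb$ are free, so the dimension of the left side does not depend on $\kk$. Now apply \eqref{E:semicont}.
\end{proof}

\section{Failure of Fullness}\label{S:Fail}

In this section $p$ is odd, and fullness refers to $P(n)$-homomorphisms.

\subsection{Thick Strands and Large Rank}
Part (2) below adapts an argument of \cite{CEKO}.

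\begin{proposition}\label{P:Fail}
The functor $G$ is not full in either of the following cases:
\begin{enumerate}
\item on $\Hom((a),1^a)$, for any $n\geq1$ and $a\geq pn+3$;
\item on $\Hom(1^{pn-1},1^{pn+1})$, for any $n\geq2p-3$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Each basis web splits a strand of thickness $a$ or $a-2$ into thin strands. A monomial of degree greater than $pn$ in $S(V_n)$ contains some even variable at least $p$ times, so this splitting sends it to zero. Thus $G$ vanishes on this space, while its target is nonzero by \eqref{E:semicont}.

(2) A basis vector of $V_n^{\otimes(pn+1)}$ contains an even vector twice or an odd vector $p$ times, so the antisymmetrizer kills it. Compose the antisymmetrizer with one cup placed next to $pn-1$ vertical strands. The result is twice a signed sum of distinct basis diagrams, so it is a nonzero element of the kernel of $G$. However, $2pn<(n+1)(n+2)$, so over $\Q$ the functor is injective on this space by Theorem~\ref{T:Kernel}. By \eqref{E:semicont} it cannot be surjective over $\kk$.
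\end{proof}

\subsection{The Case $n=2$, $p=3$}
Here $p=2n-1$, and a twisted class from the proof of Theorem~\ref{T:Vanish} produces a new invariant.

\begin{proposition}\label{P:Three}
In characteristic three, $G$ is not full on $\Hom(\emptyset,1^8)$ for $n=2$.
\end{proposition}
\begin{proof}
Consider the complex $C$ for the weight space $T=V_2^{\otimes8}$ of $\cF$. Lemma~\ref{L:Good} still applies. Now $y$ is a single coordinate, and applying $y^{-1}$ to the first tensor factor contracts $C[y^{-1}]$. So $H^i(C)=H^{i-1}(C[y^{-1}]/C)$.

Filter by the order of the pole in $y$. The quotients have differential $x$, and we decompose them along the three orbits in $S^2U$ as in Steps~1 and~2 above. This yields the terms \eqref{E:terms} with $l=a=0$, in the degrees \eqref{E:degree}. The orbit $k=2$ contributes nothing, as $T_u=0$. The origin contributes in degrees at most zero, by (iii).

For $k=1$ we have $Q=\mathbb G_a$ and $T_u=(K\oplus K^*)^{\otimes8}$, and $L=\{\pm1\}\times\GL(K)$ is linearly reductive. Let $\alpha_e$ ($e\geq0$) and $\beta_e$ ($e\geq1$) be the exterior and symmetric generators of $H^*(Q)$. The factors other than $T_u$ contribute as follows.
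\[
\begin{array}{l|ccccc}
 & \det N & \alpha_e & \beta_e & S^2K\subset N & K^*\otimes I^*\subset N\\ \hline
\text{degree} & -\frac12 & 1-\frac12 3^e & 2-\frac12 3^e & -1 & -\frac32\\[2pt]
\GL(K)\text{-weight} & 1 & 3^e & 3^e & 2 & -1
\end{array}
\]
In a nonzero term their total $\GL(K)$-weight is at most $8$. In particular, for each $j$ only finitely many terms occur.

The degree minus one sixth of the weight is $-\frac23$ for $\det N$, $\frac13$ for $\alpha_0$, and $0$ for $\beta_1$. It is at most $-1$ for the other $\alpha_e,\beta_e$, and is $-\frac43$ for each summand of $N$. So every term has degree at most $\frac86-\frac23+\frac13=1$, and has negative degree if $j>0$. Degree one occurs only for
\[
(K^*)^{\otimes8}\otimes\det N\otimes\alpha_0\beta_1^2,
\]
which is indeed $L$-invariant.

There is no cancellation among the terms with $j=0$. To see this, note that $\operatorname{Ext}^2_H(K^*,K)=0$ by $\GL(K)$-weights. So the complex $x:U^*\to U$ is isomorphic to its cohomology in the derived category of $H$-modules, and the same is true of $T$. The $j=0$ part is therefore exactly $(T_u\otimes\det N\otimes H^*(Q))^L$. We conclude that $H^1(C)\neq0$ and $H^2(C)=0$. In characteristic zero only $\alpha_0$ is present, and the same computation gives $H^1(C)=0$.

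Since $T\otimes\kk[X]$ is good, $C$ is obtained by base change from a complex of finite free $\Z_{(3)}$-modules. By universal coefficients, this complex has zero second cohomology and nonzero, torsion first cohomology. Hence $\dim H^0(C)$ is larger in characteristic three than in characteristic zero. The dimension of the image of $G$ cannot increase under reduction, so $G$ is not full.
\end{proof}

\end{document}
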